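\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\vep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}

\title{Self-similar asymptotics for first-order mean field games\\
by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Munoz proved that compactly supported solutions of the one-dimensional
first-order mean field games system with a power coupling approach a
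self-similar solution at intermediate times. We give a short proof of this
theorem. In mass coordinates, the maximum principle traps the density between
two barriers with the same leading term, and a second use of the maximum
principle does the same for the velocity. One argument covers every exponent,
and both the terminal cost and the planning problem. It also gives an explicit
rate of convergence, valid up to the free boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the long time behavior of the system
\begin{equation}\tag{MFG}\label{mfg}
\begin{cases}
-u_t+\frac12u_x^2=m^\theta & \text{in }\R\times(0,T),\\
m_t-(mu_x)_x=0 & \text{in }\R\times(0,T),\\
m(\cdot,0)=m_0 & \text{in }\R,
\end{cases}
\end{equation}
for an exponent $\theta>0$ and a compactly supported density $m_0$ of mass
$a>0$. Here $m$ is the distribution of a population of agents who pay for
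speed and for congestion, $u$ is their value function, and $-u_x$ is their
velocity. The system is closed either by a terminal cost,
\begin{equation}\tag{TC}\label{tc}
u(\cdot,T)=c_T\,m^\theta(\cdot,T),
\end{equation}
or, in the planning problem, by a terminal density,
\begin{equation}\tag{P}\label{pp}
m(\cdot,T)=m_T.
\end{equation}

Lions \cite{Lions} observed that \eqref{mfg} is elliptic in space and time
wherever $m>0$. For compactly supported data, Cardaliaguet, Munoz and Porretta
\cite{CMP} constructed the solution and studied its free boundary. They also
found a self-similar solution $(\cU_a,\cM_a)$. To describe it, set
\[
\al=\frac{2}{2+\theta},\qquad \nu=\al(1-\al),\qquad
P(\eta)=R_a-\frac\nu2\eta^2,\qquad M_a=P_+^{1/\theta},
\]
where $R_a>0$ is fixed by $\int_\R M_a=a$, and let $[-L,L]$ be the support of
$M_a$. Then $\cM_a(x,t)=t^{-\al}M_a(x/t^\al)$. On the support of $\cM_a$, one
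has $\cU_a=-\al x^2/(2t)+z(t)$ with $z'=-R_at^{2\al-2}$. Outside it, $\cU_a$
is continued as a $C^1$ function with a self-similar gradient
\cite[Sec.~2]{CMP}. All that we need about $\cU_a$ is that
\begin{equation}\label{Uself}
\begin{gathered}
(\cU_a)_x=t^{\al-1}A(x/t^\al),\qquad (\cU_a)_t=t^{2\al-2}B(x/t^\al),
\qquad A,B\in C(\R),\\
A(\eta)=-\al\eta\quad\text{and}\quad B(\eta)=\frac\al2\eta^2-R_a
\quad\text{for }|\eta|\le L.
\end{gathered}
\end{equation}
This remains true if one prefers to keep the quadratic formula on the whole
line.

Our purpose is to give a simple proof of the following result of Munoz
\cite[Thm.~1.1]{Munoz}. Its hypotheses are listed in
Section~\ref{sec:assumptions}.

\begin{thm}\label{thm:main}
Let $\theta>0$, and let $m_0$ satisfy \eqref{m0}. Let $(u^T,m^T)$ solve
\eqref{mfg}--\eqref{tc} under assumption \eqref{cT}, or
\eqref{mfg}--\eqref{pp} under assumptions \eqref{mT} and \eqref{mTbump}.
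Then, for every $p\in[1,\infty]$,
\begin{gather}
\lim_{t\to\infty}\limsup_{T\to\infty}\,t^{\al(1-\frac1p)}
\big\|m^T(\cdot,t)-\cM_a(\cdot,t)\big\|_{L^p(\R)}=0,\label{conv1}\\
\lim_{t\to\infty}\limsup_{T\to\infty}\,t^{2-\al(1+\frac1p)}
\big\|m^T(\cdot,t)\,|u^T_x(\cdot,t)-(\cU_a)_x(\cdot,t)|^2\big\|_{L^p(\R)}=0,
\label{conv2}\\
\lim_{t\to\infty}\limsup_{T\to\infty}\,t^{2-\al(1+\frac1p)}
\big\|m^T(\cdot,t)\,|u^T_t(\cdot,t)-(\cU_a)_t(\cdot,t)|\big\|_{L^p(\R)}=0.
\label{conv3}
\end{gather}
\end{thm}

We deduce it from a pointwise estimate at a fixed horizon. Throughout the
paper,
\[
\vep=\vep(t,T)=t^{-\al}+(t/T)^{1-\al}.
\]

\begin{thm}\label{thm:rate}
Let $(u,m)=(u^T,m^T)$ be as in Theorem~\ref{thm:main}, and write
$\{m(\cdot,t)>0\}=(\gamma_L(t),\gamma_R(t))$. There is a constant $C$,
independent of $t$ and $T$, such that for $1\le t\le T/2$,
\begin{equation}\label{rate:fb}
|t^{-\al}\gamma_L(t)+L|+|t^{-\al}\gamma_R(t)-L|\le C\vep,
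\end{equation}
and, for $x\in(\gamma_L(t),\gamma_R(t))$ and $\eta=x/t^\al$,
\begin{equation}\label{rate:mu}
\big|(t^\al m(x,t))^\theta-P(\eta)\big|
+\big|t^{1-\al}u_x(x,t)+\al\eta\big|\le C\vep.
\end{equation}
\end{thm}

\begin{rem}
As a consequence, the iterated limits in Theorem~\ref{thm:main} may be replaced
by any joint limit with $t\to\infty$ and $t/T\to0$. The term $t^{-\al}$ in
\eqref{rate:fb} cannot be improved. Indeed, if $m_0$ is symmetric about a point
$x_0\neq0$, then by uniqueness so is the solution of \eqref{mfg}--\eqref{tc},
and the left side of \eqref{rate:fb} is at least $2|x_0|t^{-\al}$.
\end{rem}

The proof in \cite{Munoz} extracts limits as $T\to\infty$ and studies them with
a Lyapunov functional. The necessary compactness comes from the growth rates of
\cite[Thm.~1.4]{CMP}, gradient bounds, displacement convexity, and a De Giorgi
argument with intrinsic scaling. The cases $\theta<2$, $\theta=2$ and
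$\theta>2$ are then concluded in three different ways, and the planning problem
requires further modifications. None of these steps is needed here. From the
existing theory we take only qualitative facts at a fixed horizon
(Theorem~\ref{thm:CMP}), and every bound that is uniform in $T$ is proved below.
Since we never pass to the infinite horizon system, we do not revisit the
well-posedness results that \cite{Munoz} obtains for it.

We now outline the argument. Label each agent by the mass $s$ that separates it
from the median, and let $X(s,t)$ be its position and $\rho(s,t)$ the density
there. The system becomes one elliptic equation on a rectangle, in which the
self-similar density reads $\phi(s)/t^\al$. More generally, $\phi(s)/h(t)$ is
a solution whenever $\ddot h=-\nu h^{-\theta-1}$. We choose $h$ with
$h(0)=h(T)=0$, which describes a Dirac mass that spreads out and collapses
again at time $T$. The proof consists of two observations.
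\begin{enumerate}
\item The ratio $\phi/\rho$ lies between $h(t)$ and
$(t+t_0)^\al+C_0T^{\al-1}t$, for constants $t_0$ and $C_0$. Both barriers are
equivalent to $t^\al$ when $1\ll t\ll T$, so the density converges.
\item If a straight line $x=\xi(t)$ starts to the left of the support and ends
to its right, then $(X-\xi)/h$ is nonincreasing in time. This inequality and
its mirror image determine the velocity to leading order.
\end{enumerate}

The first step is close to earlier work. The Lagrangian elliptic equation, and
the idea of applying the maximum principle to the derivative of the flow, come
from \cite{CMP}. In \cite[Sec.~2.1]{CMP2}, the same authors label the agents by
the self-similar profile, and bound this derivative above and below by
constant multiples of a time translate of $t^\al$. What we add is that both
constants can be taken equal to $1$, up to lower order terms, so that the
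a priori bound is already a convergence theorem. We have not seen the second
step elsewhere, although the identities behind it (Lemma~\ref{lem:L}) are
variants of computations in \cite[Sec.~3.1]{CMP}. For $\theta=1$, the solution
joining two Dirac masses was given explicitly by Lions and Souganidis; see the
account in \cite[Sec.~1]{CMP2}. Finally, comparison with shifted source
solutions and the use of the center of mass are classical for the porous medium
equation, for which V\'azquez \cite{Vaz1,Vaz2} obtained the asymptotics of the
density, the interfaces and the velocity.

Section~\ref{sec:mass} introduces the mass coordinates and the function $h$.
The two steps above are carried out in Section~\ref{sec:estimates}, and
Section~\ref{sec:conv} concludes the proofs of both theorems.

\subsection*{Higher dimensions}
Our method relies on the flow being a scalar function, and it is therefore
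one-dimensional. In this respect the energy computations of \cite{Munoz}, many
of which make sense in any dimension, retain an advantage.

\section{Assumptions and known results}\label{sec:assumptions}

We work under the hypotheses of \cite{Munoz}. Fix $\overline\al\in(0,1)$,
constants $C_0,C_1>0$, and bounded intervals $(a_0,b_0)$ and $(a_1,b_1)$. The
initial density $m_0\ge0$ satisfies
\begin{equation}\label{m0}
\begin{gathered}
\{m_0>0\}=(a_0,b_0),\qquad m_0\in C(\R)\cap C^{1,\overline\al}((a_0,b_0)),\\
-C_0\le(m_0^\theta)_{xx}\le-C_0^{-1}\quad\text{in }(a_0,b_0).
\end{gathered}
\end{equation}
For the terminal cost problem, we require
\begin{equation}\label{cT}
C_0^{-1}T\le c_T\le C_0T.
\end{equation}
For the planning problem, the density $m_T\ge0$ satisfies
\begin{gather}
\int_\R m_T=a,\qquad \{m_T>0\}=(a_1,b_1),\qquad
m_T\in C(\R)\cap C^{1,\overline\al}((a_1,b_1)),\label{mT}\\
C_1^{-1}\dist(x,\{a_1,b_1\})\le m_T^\theta(x)\le C_1\dist(x,\{a_1,b_1\}),
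\qquad x\in[a_1,b_1].\label{mTbump}
\end{gather}
The letter $C$ denotes positive constants that depend only on $\theta$, $a$,
$C_0$, $C_1$ and the two intervals. By \eqref{m0}, $m_0^\theta$ lies between two
positive multiples of $(x-a_0)(b_0-x)$ on $[a_0,b_0]$, so that
\begin{equation}\label{m0bump}
C^{-1}\dist(x,\{a_0,b_0\})\le m_0^\theta(x)\le C\dist(x,\{a_0,b_0\}),
\qquad x\in[a_0,b_0].
\end{equation}

A solution is a pair
$(u,m)\in W^{1,\infty}(\R\times(0,T))\times C_c(\R\times[0,T])$, with $m\geq0$,
such that $u$ is a viscosity solution of the first equation, $m$ is a
distributional solution of the second, and the initial and terminal conditions
hold pointwise. The following facts are taken from
\cite[Thms.~1.1 and 4.3]{CMP}; we quote them in the setting in which they are
recalled in \cite[Sec.~2]{Munoz}.

\begin{thm}\label{thm:CMP}
Under the above assumptions, each of the two problems has a solution for every
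$T>0$. The density $m$ is unique, and so is $Du$ on
$\Omega=\{(x,t)\in\R\times[0,T]:m(x,t)>0\}$. Moreover:
\begin{enumerate}
\item $(u,m)\in C^{2,\overline\al}_{\mathrm{loc}}(\Omega)\times
C^{1,\overline\al}_{\mathrm{loc}}(\Omega)$;
\item there are continuous functions $\gamma_L<\gamma_R$ on $[0,T]$ such that
$\Omega=\{\gamma_L(t)<x<\gamma_R(t)\}$.
\end{enumerate}
\end{thm}

In $\Omega$, the substitution $m^\theta=\frac12u_x^2-u_t$ turns the continuity
equation into Lions' elliptic equation
$u_{tt}-2u_xu_{xt}+(u_x^2+\theta m^\theta)u_{xx}=0$, whose coefficients are
polynomials in $Du$. By the usual Schauder bootstrap \cite[Thm.~6.17]{GT}, $u$
and $m$ are therefore $C^\infty$ in $\Omega\cap\{0<t<T\}$.

From now on, we fix $T\ge2$ and a solution $(u,m)$ of either problem. We will
often use the relations
\[
\al\theta=2-2\al,\qquad \al(\theta+1)=2-\al,\qquad \theta\al^2=2\nu.
\]

\section{The system in mass coordinates}\label{sec:mass}

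\subsection{Basic properties of the flow}

Let $I=(-a/2,a/2)$ and $S(x,t)=\int_{-\infty}^xm(y,t)\,dy-a/2$. Since mass is
conserved, $(x,t)\mapsto(S(x,t),t)$ is a continuous bijection from the compact
set $\overline\Omega$ onto $\overline I\times[0,T]$. We write its inverse as
$(s,t)\mapsto(X(s,t),t)$, and we set
\[
\rho(s,t)=m(X(s,t),t),\qquad G(r)=\frac{\theta}{\theta+1}\,r^{\theta+1}.
\]
Thus $X$ and $\rho$ are continuous on $\overline I\times[0,T]$, with
$X(-a/2,\cdot)=\gamma_L$ and $X(a/2,\cdot)=\gamma_R$, and $\rho$ vanishes
exactly on $\partial I\times[0,T]$.

\begin{lem}\label{lem:flow}
We have $X\in C^2(I\times[0,T])\cap C^\infty(I\times(0,T))$, and
\begin{equation}\label{flow}
X_s=\frac1\rho,\qquad X_t=-u_x(X,t),\qquad X_{tt}=G(\rho)_s.
\end{equation}
In particular, $X_t$ is bounded. If \eqref{tc} holds, then
$\rho(\cdot,T)\in C^2(I)$ and
\begin{equation}\label{flowT}
X_t=-c_T\,G(\rho)_s\qquad\text{on }I\times\{T\}.
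\end{equation}
\end{lem}

\begin{proof}
Integrating the continuity equation in $x$ gives $(S_x,S_t)=(m,mu_x)$. Hence
$S$ is $C^2$ in $\Omega$, and smooth there for $0<t<T$. The implicit function
theorem, applied to $S(X,t)=s$, gives the regularity of $X$ and the first two
identities. Next, differentiating the Hamilton--Jacobi equation in $x$, we get
\[
X_{tt}=-u_{xt}+u_xu_{xx}=(m^\theta)_x=\rho\,(\rho^\theta)_s=G(\rho)_s.
\]
Under \eqref{tc}, the function $c_T\rho^\theta(\cdot,T)=u(X(\cdot,T),T)$ is
$C^2$ in $I$, and \eqref{flowT} is the identity $u_x=c_T(m^\theta)_x$ at $t=T$.
\end{proof}

\begin{lem}\label{lem:center}
The center of mass $\overline X(t)=a^{-1}\int_IX(s,t)\,ds$ satisfies
$|\overline X|\le C$ on $[0,T]$.
\end{lem}

\begin{proof}
Integrate $X_{tt}=G(\rho)_s$ over $(-\sigma,\sigma)\times(t_1,t_2)$, and let
$\sigma\uparrow a/2$. Since $X_t$ is bounded and $\rho$ vanishes on
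$\partial I\times[0,T]$, we find that $\int_IX_t\,ds$ is constant on $[0,T]$.
So $\overline X$ is affine, with $\overline X(0)\in[a_0,b_0]$. Under \eqref{pp},
we also have $\overline X(T)\in[a_1,b_1]$. Under \eqref{tc}, integrating
\eqref{flowT} gives $\int_IX_t\,ds=0$, so $\overline X$ is constant.
\end{proof}

\subsection{Analysis of the separable solutions}

Let $Y:\overline I\to[-L,L]$ be the inverse of $\eta\mapsto\int_0^\eta M_a$, and
let $\phi=M_a\circ Y$. Then $Y$ is odd, while $\phi$ is even, decreasing in
$|s|$, and zero on $\partial I$. In $I$, we have
\begin{equation}\label{profile}
Y'=1/\phi,\qquad G(\phi)'=\phi\,(\phi^\theta)'=P'(Y)=-\nu Y.
\end{equation}
For $\lambda>0$, the profile of mass $\lambda a$ is
$\phi_\lambda(s)=\lambda^\al\phi(s/\lambda)$. By \eqref{profile},
\begin{equation}\label{philambda}
\phi_\lambda\,G(\phi_\lambda)''=-\nu\qquad\text{in }\lambda I.
\end{equation}
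We also see from \eqref{profile} that $X=h(t)Y(s)$, $\rho=\phi(s)/h(t)$ solves
$X_{tt}=G(\rho)_s$ precisely when
\begin{equation}\label{ode}
\ddot h=-\nu h^{-\theta-1}.
\end{equation}
One solution of \eqref{ode} is $t^\al$. We need another, which stays close to
$t^\al$ for $t\ll T$ and vanishes at $T$.

\begin{lem}\label{lem:h}
Equation \eqref{ode} has a smooth positive solution $h$ on $(0,T)$, continuous
on $[0,T]$, such that
\begin{equation}\label{h1}
h(0)=h(T)=0,\qquad \dot h(0^+)=+\infty,\qquad \dot h(T^-)=-\infty,\qquad
\dot h^2\le\al^2h^{-\theta}.
\end{equation}
Moreover, setting $k=\dot h/h$, we have, for $0<t\le T/2$,
\begin{equation}\label{h2}
h(t)\ge C^{-1}t^\al,\qquad
|t^{-\al}h(t)-1|+|t\,k(t)-\al|\le C(t/T)^{2-2\al}.
\end{equation}
\end{lem}

\begin{proof}
Let $h_1$ be the maximal positive solution with $h_1(0)=1$ and $\dot h_1(0)=0$.
It is even and concave, so $h_1\le1$ and $\ddot h_1\le-\nu$. It is therefore
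defined on a bounded interval $(-\tau,\tau)$, with $\tau=\tau(\theta)$, and it
tends to $0$ at both ends. Put $\Lambda=T/(2\tau)$ and
$h(t)=\Lambda^\al h_1(t/\Lambda-\tau)$. Then $h$ solves \eqref{ode}, and
conservation of energy gives
\[
\dot h^2=\al^2\big(h^{-\theta}-\Lambda^{-\al\theta}\big).
\]
This proves \eqref{h1}. On $(0,T/2]$, the increasing function $q=h^{1/\al}$
satisfies $\dot q^2=1-(q/\Lambda)^{\al\theta}$. Hence $q$ is concave, with
$q(0)=0$ and $0\le\dot q\le1$, and so
\[
1-(t/\Lambda)^{\al\theta}\le\dot q^2\le\dot q\le q/t\le1.
\]
Both $t^{-\al}h=(q/t)^\al$ and $tk/\al=t\dot q/q$ lie in $[\dot q,1]$, which
gives the second bound in \eqref{h2}. The first follows from concavity, since
$q(t)/t\ge q(T/2)/(T/2)=1/\tau$.
\end{proof}

\section{Estimates for the flow}\label{sec:estimates}

\subsection{Barriers for the density and the free boundary curves}

The ratio $\phi/\rho$ has the form $0/0$ on the free boundary. We avoid this
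difficulty by slightly changing the mass of the profile.

\begin{prop}[Two-sided bound for the density]\label{prop:density}
There is a constant $0<t_0\le C$ such that
\begin{equation}\label{density}
h(t)\le\frac{\phi(s)}{\rho(s,t)}\le H(t):=(t+t_0)^\al+C_0T^{\al-1}t
\qquad\text{in }I\times[0,T].
\end{equation}
\end{prop}

\begin{proof}
For $\lambda>0$, let $J=\phi_\lambda/\rho=\phi_\lambda X_s$, defined for
$s\in I\cap\lambda I$. By Lemma~\ref{lem:flow},
\begin{equation}\label{Jeq}
J_{tt}=\phi_\lambda G(\rho)_{ss}\quad\text{for }0<t<T,\qquad
J_t=-c_T\,\phi_\lambda G(\rho)_{ss}\quad\text{at }t=T\text{ under \eqref{tc}}.
\end{equation}
Suppose that, at one of these times, $J(\cdot,t)$ has an interior maximum, with
value $J_*$. Then $G(\rho)-J_*^{-\theta-1}G(\phi_\lambda)$ is nonnegative at that
time, and vanishes at the maximum point. In view of \eqref{philambda},
\begin{equation}\label{touch}
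\phi_\lambda G(\rho)_{ss}\ge-\nu J^{-\theta-1}
\qquad\text{at an interior maximum of }J(\cdot,t).
\end{equation}
In the same way, the reverse inequality holds at an interior minimum.

\emph{The lower bound.} Take $\lambda>1$, so that $J\to+\infty$ as
$s\to\partial I$, uniformly in $t$. Then $J-h$ attains its minimum over
$I\times[0,T]$. Suppose that this minimum is negative. As $h(0)=h(T)=0$, it is
attained at a time $0<t<T$, and there
\[
\ddot h\le J_{tt}\le-\nu J^{-\theta-1}<-\nu h^{-\theta-1},
\]
which contradicts \eqref{ode}. Thus $J\ge h$, and we let $\lambda\downarrow1$.

\emph{The upper bound.} We first choose $t_0$. Given $s\in I$, let $x=X(s,0)$
and $d=\dist(x,\{a_0,b_0\})$. The number $\dist(s,\partial I)$ is the smaller of
the masses that $m_0$ places on the two sides of $x$. Hence \eqref{profile} and
\eqref{m0bump} give
\[
G(\phi(s))\le\nu L\dist(s,\partial I)\le Cd^{1+1/\theta}
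\le C\rho(s,0)^{\theta+1}.
\]
Under \eqref{pp}, the same argument applies at time $T$, by \eqref{mTbump}. We
may therefore fix $t_0\le C$ such that $\phi/\rho\le t_0^\al$ at $t=0$ and, for
the planning problem, also at $t=T$.

Now take $\lambda<1$, so that $\phi_\lambda\le\phi$. The function $J$ is
continuous on $\lambda\overline I\times[0,T]$ and vanishes on the lateral
sides. Suppose that $J-H$ has a positive maximum. By the choice of $t_0$, it is
attained at a point with $s\in\lambda I$, where either $0<t<T$, or $t=T$ and
\eqref{tc} holds. In the first case, \eqref{Jeq} and \eqref{touch} yield
\[
-\nu J^{-\theta-1}\le J_{tt}\le\ddot H=-\nu\big((t+t_0)^\al\big)^{-\theta-1}.
\]
This means that $J\le(t+t_0)^\al\le H$, a contradiction. In the second case,
$J>T^\al$, so \eqref{Jeq}, \eqref{touch} and \eqref{cT} yield
\[
C_0T^{\al-1}<\dot H\le J_t\le\nu c_TJ^{-\theta-1}\le\nu C_0T^{\al-1},
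\]
which is impossible because $\nu<1$. Thus $J\le H$, and we let
$\lambda\uparrow1$.
\end{proof}

Integrating in $s$, we locate every agent, including those on the free
boundary.

\begin{cor}\label{cor:position}
We have $|X(\cdot,T)|\le CT^\al$. Moreover, for $1\le t\le T/2$,
\begin{equation}\label{position}
\Big|\frac{t^\al\rho}{\phi}-1\Big|\le C\vep\quad\text{in }I,\qquad
|t^{-\al}X-Y|\le C\vep\quad\text{in }\overline I.
\end{equation}
\end{cor}

\begin{proof}
The function $X(\cdot,t)-t^\al Y$ has mean $\overline X(t)$ and derivative
$(\phi/\rho-t^\al)Y'$. Since $Y'>0$ and $\int_IY'=2L$, Lemma~\ref{lem:center}
gives
\begin{equation}\label{osc}
|X(\cdot,t)-t^\al Y|\le C+2L\sup_I\big|\phi/\rho(\cdot,t)-t^\al\big|.
\end{equation}
At $t=T$, we have $0<\phi/\rho\le H(T)\le CT^\al$, which proves the first claim.
For $1\le t\le T/2$, \eqref{density} and \eqref{h2} give
\[
-C(t/T)^{2-2\al}\le\frac{\phi}{t^\al\rho}-1\le\frac{t_0}{t}+C_0(t/T)^{1-\al},
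\qquad \frac{\phi}{t^\al\rho}\ge\frac1C.
\]
These inequalities imply the first bound in \eqref{position} and, together with
\eqref{osc}, the second.
\end{proof}

\subsection{A maximum principle for the velocity}

The linearization of the equation for $X$ is the operator
\[
\cL f=f_{tt}+\theta\,(\rho^{\theta+2}f_s)_s,
\]
which is elliptic in $I\times(0,T)$ and degenerates on the lateral sides. No
boundary values will be needed there, because $\log\rho$ is a subsolution that
tends to $-\infty$.

\begin{lem}\label{lem:L}
Let $\ell=\log\rho$. In $I\times(0,T)$, we have
\[
\cL X_t=0,\qquad \cL X=(\theta+2)X_{tt},\qquad \cL\ell\ge\ell_t^2.
\]
\end{lem}

\begin{proof}
Since $\rho=1/X_s$, we have $G(\rho)_t=-\theta\rho^{\theta+2}X_{st}$, so the
first identity is the time derivative of $X_{tt}=G(\rho)_s$. The second follows
from $\theta\rho^{\theta+2}X_s=(\theta+1)G(\rho)$. Finally, $\ell=-\log X_s$
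satisfies
\[
\ell_{tt}=\ell_t^2-\rho X_{stt}=\ell_t^2-\rho\,G(\rho)_{ss},\qquad
\theta\rho^{\theta+2}\ell_s=\rho\,G(\rho)_s.
\]
Therefore
$\cL\ell=\ell_t^2+\rho_sG(\rho)_s=\ell_t^2+\theta\rho^\theta\rho_s^2$.
\end{proof}

The next estimate depends on the data only through the size of the initial and
final supports.

\begin{prop}[Two-sided bound for the velocity]\label{prop:velocity}
Let $\xi$ be an affine function of $t$ such that
$\xi(0)<-\max|X(\cdot,0)|$ and $\xi(T)>\max|X(\cdot,T)|$. Then, with
$k=\dot h/h$,
\begin{equation}\label{velocity}
|X_t-kX|\le\dot\xi-k\xi\qquad\text{in }I\times(0,T).
\end{equation}
\end{prop}

\begin{proof}
Let $Z$ be either $X-\xi$ or $-X-\xi$, and consider the Wronskian
\[
W=hZ_t-\dot hZ.
\]
The claim is that $W\le0$ for both choices of $Z$. By Lemma~\ref{lem:L}, we have
$\cL Z_t=0$ and $\cL Z=(\theta+2)Z_{tt}$. For a function $g=g(t)$, the product
rule reads $\cL(gf)=g\,\cL f+2\dot gf_t+\ddot gf$. Hence
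\[
\cL W=-\theta\dot hZ_{tt}-\ddot hZ_t-\dddot hZ,\qquad
W_t=hZ_{tt}-\ddot hZ.
\]
Differentiating \eqref{ode} gives $\dddot h=-(\theta+1)k\ddot h$, and it follows
that
\begin{equation}\label{Weq}
\cL W+\theta kW_t=-\ddot h\,(Z_t-kZ)=\nu h^{-\theta-2}\,W.
\end{equation}

The function $Z$ is continuous on $\overline I\times[0,T]$, positive at $t=0$
and negative at $t=T$, and $Z_t$ is bounded. So, by \eqref{h1}, $W$ is bounded
above, and $W\to-\infty$ as $t\to0$ or $t\to T$, uniformly in $s$. Likewise,
$\ell$ is bounded above, and $\ell\to-\infty$ as $s\to\partial I$, uniformly in
$t$. For each $\delta>0$, the function $W+\delta\ell$ thus attains its maximum
at a point of $I\times(0,T)$. At this point $W_t=-\delta\ell_t$, so \eqref{Weq}
and Lemma~\ref{lem:L} give
\[
0\ge\cL(W+\delta\ell)
\ge\nu h^{-\theta-2}W+\delta\big(\ell_t^2+\theta k\ell_t\big)
\ge\nu h^{-\theta-2}W-\frac{\delta\theta^2k^2}{4}.
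\]
By \eqref{h1}, $\theta k^2\le\theta\al^2h^{-\theta-2}=2\nu h^{-\theta-2}$, so
$W\le\delta\theta/2$ at the maximum point. Consequently,
\[
W+\delta\ell\le\delta\big(\theta/2+\sup\ell\big)\qquad\text{in }I\times(0,T).
\]
Letting $\delta\to0$ at a fixed point, we obtain $W\le0$.
\end{proof}

\section{Convergence results}\label{sec:conv}

It remains to return to the original variables.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $1\le t\le T/2$, and note that $\vep\le2$. Estimate \eqref{rate:fb} is the
second bound of \eqref{position} at $s=\pm a/2$. Any
$x\in(\gamma_L(t),\gamma_R(t))$ equals $X(s,t)$ for some $s\in I$, and then
$|\eta-Y(s)|\le C\vep$. In particular, $|\eta|\le C$. Since $\phi^\theta=P(Y)$,
the first bound of \eqref{position} gives
\[
\big|(t^\al m)^\theta-P(\eta)\big|
\le P(Y)\,\big|(t^\al\rho/\phi)^\theta-1\big|+|P(Y)-P(\eta)|\le C\vep.
\]
Next, by Corollary~\ref{cor:position}, Proposition~\ref{prop:velocity} applies
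with $\xi(0)=-C$ and $\xi(T)=CT^\al$. Since $|k|\le C/t$ by \eqref{h2}, and
$X_t=-u_x$, it gives
\[
|u_x+kx|\le\dot\xi+\frac Ct|\xi|\le C\big(t^{-1}+T^{\al-1}\big)
=C\vep\,t^{\al-1}.
\]
Using \eqref{h2} once more, we conclude that
\[
|t^{1-\al}u_x+\al\eta|\le t^{1-\al}|u_x+kx|+|tk-\al|\,|\eta|\le C\vep.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1\le t\le T/2$, write $x=t^\al\eta$, and set $\mu(\eta)=t^\al m^T(x,t)$.
After this change of variables, the three expressions in
\eqref{conv1}--\eqref{conv3} are the $L^p(d\eta)$ norms of
\begin{equation}\label{three}
\mu-M_a,\qquad
\mu\,\big|t^{1-\al}u^T_x-A(\eta)\big|^2,\qquad
\mu\,\big|t^{2-2\al}u^T_t-B(\eta)\big|.
\end{equation}
By \eqref{rate:fb}, these functions vanish outside a fixed bounded interval, so
it suffices to treat $p=\infty$.

Where $\mu>0$, \eqref{rate:mu} gives
$|\mu^\theta-P_+|\le|\mu^\theta-P|\le C\vep$. Where $\mu=0$, \eqref{rate:fb}
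gives $|\eta|\ge L-C\vep$, and hence $P_+\le C\vep$. Thus $\mu\le C$, and
\[
\|\mu-M_a\|_{L^\infty(\R)}\le C\vep^{\min(1,1/\theta)}.
\]
For the other two functions, only the set $\{\mu>0\}$ matters. There we have
$|\eta|\le L+C\vep$, and, by \eqref{rate:mu} and the Hamilton--Jacobi equation,
\[
t^{1-\al}u_x^T=-\al\eta+O(\vep),\qquad
t^{2-2\al}u^T_t=\frac12\big(t^{1-\al}u^T_x\big)^2-\mu^\theta
=\frac\al2\eta^2-R_a+O(\vep).
\]
By \eqref{Uself}, the continuous functions $A(\eta)+\al\eta$ and
$B(\eta)-\frac\al2\eta^2+R_a$ vanish on $[-L,L]$, so they tend to $0$ uniformly
on $\{|\eta|\le L+C\vep\}$ as $\vep\to0$.

The three functions in \eqref{three} are therefore bounded in absolute value by
$\omega(\vep)$, where $\omega$ is nondecreasing, independent of $t$ and $T$, and
satisfies $\omega(0^+)=0$. For fixed $t$, we have $\vep\le2t^{-\al}$ once $T$ is
large. Letting $T\to\infty$ and then $t\to\infty$ proves
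\eqref{conv1}--\eqref{conv3}.
\end{proof}

\end{document}
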